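\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,booktabs}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
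\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}

\begin{document}
\title{Vanishing quintic twists of newforms of weight two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many newforms $f$ of weight $2$, with trivial character and coefficient field $\Q(\sqrt5)$, for which $L(f,\chi,1)$ vanishes for $\gg X^{1/2}$ Dirichlet characters $\chi$ of order $5$ and conductor at most $X$. The heuristic of David, Fearnley, and Kisilevsky allows only $O(X^\epsilon)$ such characters. The zeros come from cyclic covers of the projective line of genus $4$. We also prove that the Jacobian of such a cover has no elliptic factor over $\Q$. The conjecture of these authors for elliptic curves remains open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{section: introduction}

Let $f=\sum a_ne^{2\pi inz}$ be a newform of weight $2$ with trivial character, and let $K_f$ be the number field generated by its coefficients. For a primitive Dirichlet character $\chi$, let
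$$
L(f,\chi,s)\coloneqq\sum_{n\geq1}\chi(n)a_nn^{-s}
$$
be the twisted $L$-function. Given an odd prime $k$, we count its central zeros by
$$
N_k(f,X)\coloneqq\#\{\chi\text{ of order $k$ and conductor at most $X$}\,:\,L(f,\chi,1)=0\}\,.
$$
When $K_f=\Q$, so that $f$ belongs to an elliptic curve, David, Fearnley, and Kisilevsky \cite{DFK07} conjecture that $N_3(f,X)=X^{1/2+o(1)}$, that $N_k(f,X)$ is bounded for $k\geq7$, and that $N_5(f,X)$ is unbounded but satisfies
\smallskip
\begin{enumerate}
\item[(DFK)] $N_5(f,X)\ll_{f,\epsilon}X^\epsilon$ for every $\epsilon>0$.
\end{enumerate}
\smallskip
They arrive at this through random matrix theory. Mazur and Rubin \cite{MR23} obtain predictions of the same kind from the statistics of modular symbols.

In outline, the heuristic for (DFK) is as follows. Let $\chi$ have order $5$ and conductor $m$. The algebraic part of $L(f,\chi,1)$ lies in $\Q(\zeta_5)$ and has bounded denominator, and the functional equation confines it to one of finitely many real lines. It is thus essentially an integer of $\Q(\sqrt5)$. Both conjugates of this integer have size about $m^{1/2}$, so it should vanish with probability about $1/m$, up to logarithms. Summing over $\chi$ gives a power of $\log X$.

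This reasoning does not need $K_f=\Q$. It applies equally well whenever $K_f\subseteq\Q(\sqrt5)$, and one may ask whether (DFK) holds in that generality. We do not know of a place where the extension is formally conjectured, but it is the natural test of the heuristic.
\smallskip

\textbf{Main result.} We answer this question in the negative. Quintic twists can vanish as often as cubic twists of elliptic curves are expected to.

\begin{maintheorem}\label{theorem: main}
Let $\mathcal N$ be the set of newforms $f$ of weight $2$, with trivial character and without complex multiplication, such that $K_f=\Q(\sqrt5)$ and $N_5(f,X)\gg_fX^{1/2}$ as $X\to\infty$.
\begin{enumerate}[{\rm (i)}]
\item The set $\mathcal N$ contains infinitely many forms, no two of which are twists of one another.
\item The set $\mathcal N$ contains a form whose level is a power of $5$.
\item Let $C/\Q$ be a curve of genus $4$ with an automorphism $\gamma$ of order $5$, defined over $\Q$, such that $Y=C/\langle\gamma\rangle$ has genus $0$. If $\Jac(C)$ has an elliptic factor over $\Q$, then $Y(\R)=\emptyset$.
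\end{enumerate}
\end{maintheorem}

The forms in (i) and (ii) come from curves as in (iii) with $Y=\PP^1$. We stress that Theorem~\ref{theorem: main} does not settle (DFK) for elliptic curves. Part (iii) shows that no choice of parameters in our construction can do so.
\smallskip

\textbf{Overview of the paper.} The strategy of producing zeros from the fibers of a cyclic cover of the line is not new. Gouv\^ea and Mazur \cite{GM91} and Stewart and Top \cite{ST95} use it for quadratic twists, where the fibers are counted by squarefree values of binary forms. Cubic and sextic twists of elliptic curves are treated geometrically in \cite{FKK12} and \cite{KK24}. The closest precedent in order $5$ is an example that we recall from work of Mazur and Rubin: Bring's curve yields a pencil of cyclic quintic points on an elliptic curve over $\Q(i)$. The base of that pencil is a conic with no real points, so it gives no Dirichlet characters.

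In \S\ref{section: vanishing} we show that a fiber of a quintic cover forces a central zero as soon as it is ramified at a good prime other than $5$; see Proposition~\ref{proposition: vanishing}. This rests on the modularity of abelian varieties of $\GL_2$-type and on a theorem of Kato.

In \S\ref{section: curves} we construct covers whose base is $\PP^1_\Q$. We remove the character of the associated newform in \S\ref{section: character} and count the fibers in \S\ref{section: count}. In \S\ref{section: elliptic} we prove (iii). There the classification of rational isogenies shows that an elliptic factor imposes an extra symmetry on the period lattice, and this symmetry is incompatible with a real point of $Y$. The proof of Theorem~\ref{theorem: main} is completed in \S\ref{section: proof}, and \S\ref{section: example} lists some zeros of the form in (ii).
\smallskip

\textbf{Notation.} We regard $\Qbar$ as a subfield of $\C$, write $G_\Q=\Gal(\Qbar/\Q)$, and identify Dirichlet characters with characters of $G_\Q$. We put
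$$
\zeta\coloneqq e^{2\pi i/5},\quad K\coloneqq\Q(\zeta),\quad\cO\coloneqq\Z[\zeta],\quad\p\coloneqq(1-\zeta),\quad F\coloneqq\Q(\sqrt5),\quad\varphi\coloneqq\tfrac{1+\sqrt5}{2}\,.
$$
For $c\in(\Z/5\Z)^\times$, let $\sigma_c\in\Gal(K/\Q)$ send $\zeta$ to $\zeta^c$, and let $c^*\in\{1,2,3,4\}$ represent $c^{-1}$. The mod $5$ cyclotomic character is $\omega$. Curves over fields of characteristic $0$ are smooth, projective, and geometrically connected.

\section{Vanishing results for Jacobians of $\GL_2$-type}\label{section: vanishing}

\begin{definition}
A \emph{quintic cover} is a pair $(C,\gamma)$, where $C/\Q$ is a curve of genus $4$ and $\gamma$ is an automorphism of $C$ of order $5$, defined over $\Q$, such that $Y\coloneqq C/\langle\gamma\rangle$ has genus $0$.
\end{definition}

Let $(C,\gamma)$ be a quintic cover and let $J\coloneqq\Jac(C)$. By the Riemann--Hurwitz formula, $\gamma$ has four fixed points. Since $Y$ has genus $0$, the element $1+\gamma+\dots+\gamma^4$ kills $J$. We obtain an embedding $\cO\hookrightarrow\End_\Q(J)$ that sends $\zeta$ to $\gamma_*$, and $T_\ell(J)$ is free of rank $2$ over $\cO\otimes\Z_\ell$. We use two known facts.

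\begin{enumerate}[(A)]
\item There is a newform $g$ of weight $2$ such that, for almost all primes $q$, the trace and determinant of Frobenius at $q$ on $T_\ell(J)$, taken over $\cO\otimes\Z_\ell$, are $a_q(g)$ and $\varepsilon(q)q$. Here $\varepsilon$ is the character of $g$, and both numbers lie in $K$. The variety $J$ is isogenous to a power of the abelian variety attached to $g$. This follows from \cite[Thm.\ 2.1, Thm.\ 4.4]{Rib92} and Serre's modularity conjecture \cite{KW09}.
\item If $L(g,1)\neq0$, then $J(\Q)$ is finite. Indeed, by \cite[Thm.\ 1]{Shi77} no Galois conjugate of $g$ has a central zero, so $L(J,1)\neq0$, and \cite[Cor.\ 14.3]{Kato04} applies.
\end{enumerate}
We call $g$ the \emph{newform of} $(C,\gamma)$.

A character $\chi\colon G_\Q\to\mu_5\simeq\langle\gamma\rangle$ defines a twist $(C^\chi,\gamma)$, which is a quintic cover of the same curve $Y$. Its Jacobian $J^\chi$ satisfies
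\begin{equation}\label{equation: twist}
T_\ell(J^\chi)\simeq T_\ell(J)\otimes_\cO\chi\,,\qquad
J^\chi(\Q)=\{D\in J(\Qbar)\,:\,\chi(\sigma)\,{}^\sigma\!D=D\text{ for all }\sigma\in G_\Q\}\,.
\end{equation}
Its newform is therefore the newform $g\otimes\chi$, which has character $\varepsilon\chi^2$. The functions $L(g\otimes\chi,s)$ and $L(g,\chi,s)$ differ by finitely many Euler factors, none of which has a zero or pole at $s=1$.

Suppose now that $Y=\PP^1$. Let $t\in\PP^1(\Q)$ be a point over which $C$ is unramified, and let $P\in C(\Qbar)$ lie above it. Define $\chi_t\colon G_\Q\to\mu_5$ by setting $\chi_t(\sigma)=\zeta^j$ when ${}^\sigma\!P=\gamma^jP$.

\begin{proposition}\label{proposition: vanishing}
Let $(C,\gamma)$ be a quintic cover of $\PP^1$ with newform $g$. If $\chi_t$ is ramified at a prime $q\neq5$ of good reduction for $C$, then $L(g,\chi_t^{-1},1)=0$.
\end{proposition}

\begin{proof}
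Let $D\in J(\Qbar)$ be the class of $P-\gamma P$. It is nonzero, because $P\neq\gamma P$ and $C$ has positive genus. We have ${}^\sigma\!D=\chi_t(\sigma)D$, so $D$ is a rational point of $J^{\chi_t^{-1}}$ by \eqref{equation: twist}. By (B), it suffices to show that $D$ has infinite order.

The cyclic quintic field $L=\Q(P)$ is totally and tamely ramified at $q$. Hence $q\equiv1\pmod5$, and in particular $q\geq11$. An element of the inertia group sends $P$ to $\gamma P$, so these points have the same reduction at the prime of $L$ above $q$. Thus $D$ lies in the kernel of reduction. The ramification index of $L$ at $q$ is $5<q-1$, so this kernel is torsion-free by \cite[Appendix]{Katz81}.
\end{proof}

\section{Quintic covers of the line}\label{section: covers}

\subsection{The curves}\label{section: curves}

Fix $\alpha\in K\setminus F$. Its four conjugates $\alpha_c\coloneqq\sigma_c(\alpha)$ are distinct. Define
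\begin{equation}\label{equation: h}
h(x)\coloneqq\prod_{c}(x-\alpha_c)^{c^*}=(x-\alpha_1)(x-\alpha_2)^3(x-\alpha_3)^2(x-\alpha_4)^4\,.
\end{equation}

\begin{lemma}\label{lemma: descent}
There is a quintic cover $(C_\alpha,\gamma)$ of $\PP^1_\Q$ whose base change to $K$ is the curve $y^5=h(x)$, with $\gamma(x,y)=(x,\zeta y)$.
\end{lemma}

\begin{proof}
For $a\in\{1,2,3,4\}$ we have $c^*\equiv a\,(ac)^*\pmod5$. It follows that $\sigma_a(h)=h^ar_a^5$ for some $r_a\in K(x)^\times$. So $\sigma_a$ extends to an automorphism of $K(x,y)$ that fixes $x$ and sends $y$ to $y^ar_a$. This automorphism commutes with $y\mapsto\zeta y$, since both composites send $y$ to $\zeta^ay^ar_a$. Therefore $K(x,y)/\Q(x)$ is cyclic of degree $20$. Its subextension of degree $5$ is the function field of the required curve. As $\deg h=10$, the cover is branched exactly at the four points $\alpha_c$, and its genus is $4$.
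\end{proof}

\subsection{The character of the newform}\label{section: character}

Let $g_\alpha$ be the newform of $(C_\alpha,\gamma)$, and let $\varepsilon_\alpha$ be its character. The next proof uses the description of $J[\p]$ that is familiar from descent on cyclic covers \cite{PS97}.

\begin{lemma}\label{lemma: character}
We have $\varepsilon_\alpha^5=1$.
\end{lemma}

\begin{proof}
Let $J=\Jac(C_\alpha)$, and let $P_c$ be the point above $\alpha_c$. The group $G_\Q$ permutes these points through the regular action of $\Gal(K/\Q)$. So the degree zero subspace $U$ of $\bigoplus_c\F_5P_c$ is isomorphic to $\omega\oplus\omega^2\oplus\omega^3$. The classes of the divisors $P_c-P_{c'}$ are fixed by $\gamma$ and killed by $5$. This gives a $G_\Q$-equivariant map $U\to J[\p]$.

If $\sum n_cP_c$ is the divisor of a function, that function is an eigenvector of $\gamma$, and hence has the form $y^jr(x)$. Then $n_c\equiv jc^*\pmod5$ for all $c$. The kernel of our map is thus contained in the line spanned by $\sum c^*P_c$, on which $G_\Q$ acts by $\omega$. Since $J[\p]$ has dimension $2$, we conclude that
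$$
J[\p]\simeq\omega^2\oplus\omega^3\,.
$$
The determinant of this representation is $\omega$. But $J[\p]\simeq T_5(J)/\p T_5(J)$, so (A) gives $\varepsilon_\alpha\equiv1\pmod\p$. The roots of unity of $K$ that are congruent to $1$ modulo $\p$ are those in $\mu_5$.
\end{proof}

\begin{definition}\label{definition: f}
Let $\eta_\alpha\coloneqq\varepsilon_\alpha^2$, and let $f_\alpha\coloneqq g_\alpha\otimes\eta_\alpha$ be the newform of the twist of $(C_\alpha,\gamma)$ by $\eta_\alpha$.
\end{definition}

By Lemma~\ref{lemma: character}, the form $f_\alpha$ has trivial character. Its coefficient field is therefore a totally real subfield of $K$, that is, $K_{f_\alpha}\subseteq F$.

\subsection{Counting the fibers}\label{section: count}

Let $\Phi(a,b)=a_0\prod_c(a-\alpha_cb)$ be the primitive integral binary quartic form with root $\alpha$ and $a_0>0$. It is irreducible and positive definite. Let $M$ be the product of the primes that divide $5a_0\operatorname{disc}(\Phi)$, or are bad for $C_\alpha$, or divide the conductor of $\eta_\alpha$.

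\begin{lemma}\label{lemma: ramification}
Let $t=a/b\in\Q$ be in lowest terms, and let $q\nmid M$ be a prime. Then $\chi_t$ is ramified at $q$ if and only if $5\nmid\ord_q\Phi(a,b)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a prime of $K$ above $q$. Since $K/\Q$ is unramified at $q$, the character $\chi_t$ is ramified at $q$ if and only if $K(h(t)^{1/5})/K$ is ramified at $\lambda$. This holds if and only if $5$ does not divide the valuation at $\lambda$ of
$$
b^{10}h(t)=\prod_c(a-\alpha_cb)^{c^*}\,.
$$
The $\alpha_c$ are integral at $\lambda$ and distinct modulo $\lambda$, so at most one factor has positive valuation. The valuation of the product is therefore $c^*\ord_q\Phi(a,b)$ for some $c$.
\end{proof}

\begin{proposition}\label{proposition: count}
For every $\alpha\in K\setminus F$ we have $N_5(f_\alpha,X)\gg_\alpha X^{1/2}$ as $X\to\infty$.
\end{proposition}

\begin{proof}
We use the following case of \cite[Thm.\ 1]{ST95}. Suppose that an integral binary quartic form has nonzero discriminant and that no prime divides all of its values. Then, for large $Z$, it represents $\gg Z^{1/2}$ distinct squarefree integers of absolute value at most $Z$.

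The form $\Phi$ satisfies this hypothesis. For $q\geq5$ it has at most four zeros in $\PP^1(\F_q)$. The primes $q=2,3$ are inert in $K$, so $\Phi$ is irreducible over $\Q_q$. By Hensel's lemma it then has at most one zero in $\PP^1(\F_q)$.

Let $n=\Phi(a,b)$ be a squarefree value that does not divide $M$. Then $a$ and $b$ are coprime and $b\neq0$. Put
$$
\psi_n\coloneqq\eta_\alpha^{-1}\chi_{a/b}^{-1}\,.
$$
By Lemma~\ref{lemma: ramification}, the primes $q\nmid M$ at which $\psi_n$ is ramified are exactly those dividing $n$, and there is at least one. So $\psi_n$ has order $5$. Since $f_\alpha\otimes\psi_n=g_\alpha\otimes\chi_{a/b}^{-1}$, Proposition~\ref{proposition: vanishing} gives $L(f_\alpha,\psi_n,1)=0$.

The conductor of a character of order $5$ has valuation at most $2$ at $5$ and at most $1$ elsewhere. Hence $\psi_n$ has conductor at most $5Mn$. Finally, $\psi_n$ determines the part of $n$ prime to $M$, so the fibers of $n\mapsto\psi_n$ have bounded size. Taking $Z=X/(5M)$ proves the proposition.
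\end{proof}

\subsection{Elliptic factors}\label{section: elliptic}

We now turn to part (iii) of Theorem~\ref{theorem: main}, which will also show that $K_{f_\alpha}\neq\Q$. We need two restrictions on an elliptic curve over $\Q$ with a rational $5$-isogeny. The first is that it has no rational $\ell$-isogeny for any prime $\ell\geq7$. Indeed, by Mazur and Kenku \cite{Maz78,Ken82}, the degree of a rational cyclic isogeny is at most $19$ or lies in $\{21,25,27,37,43,67,163\}$. The second is also known, and we include its short proof.

\begin{lemma}\label{lemma: square}
If $E/\Q$ has a rational $5$-isogeny, then its discriminant is not a square.
\end{lemma}

\begin{proof}
By the classical parametrization of $X_0(5)$, there is an $x\in\Q^\times$ with
$$
j(E)-1728=\frac{(x^2+22x+125)(x^2+4x-1)^2}{x}\,.
$$
The left side equals $c_6^2/\Delta$. If $\Delta$ is a square, we thus obtain a rational point with $x\neq0$ on
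$$
E_1\colon y^2=x(x^2+22x+125)\,.
$$
We show that there is none, by descent along the $2$-isogeny to $E_2\colon y^2=x(x^2-44x-16)$.

On $E_1(\R)$ we have $x\geq0$, so the image of $E_1(\Q)$ in $\Q^\times/\Q^{\times2}$ is $\{1,5\}$. The image of $E_2(\Q)$ lies in $\{\pm1,\pm2\}$ and contains $-1$. It does not contain $2$, because for coprime $u,v$ the integer $2u^4-44u^2v^2-8v^4$ has $2$-adic valuation $1$ or $3$. Both images have order $2$, so $E_1$ has rank $0$.

As $\#E_1(\F_3)=6$, it remains to exclude a point of order $3$. Its $x$-coordinate would be a positive integer root of $3x^4+88x^3+750x^2-5^6$, and hence a power of $5$. But this polynomial is negative at $1$ and positive for $x\geq5$.
\end{proof}

Let $(C,\gamma)$ be a quintic cover of any curve $Y$ of genus $0$. Suppose that $u\colon E\to J$ is a nonzero homomorphism over $\Q$ from an elliptic curve. Since $\End_\Q(E)=\Z$, the abelian subvarieties of $E\otimes_\Z\cO$ that are defined over $\Q$ and stable under $\cO$ correspond to the $K$-subspaces of $K$. So the $\cO$-linear map $E\otimes_\Z\cO\to J$ induced by $u$ is an isogeny. With $V\coloneqq H_1(E(\C),\Q)$, it identifies
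$$
\Lambda\coloneqq H_1(J(\C),\Z)
$$
with an $\cO$-lattice in $V\otimes_\Q K$. The Hodge structure, and the action of $G_\Q$ on the $\ell$-adic completions, come from the first factor.

The principal polarization of $J$ is defined over $\Q$ and is invariant under $\gamma$. Using $\End_\Q(E)=\Z$ again, its Riemann form is
\begin{equation}\label{equation: form}
\langle v\otimes x,\,w\otimes y\rangle_\beta=e(v,w)\Tr_{K/\Q}(\beta x\bar y)\,,
\end{equation}
where $e$ is the Riemann form of $E$ and $\beta\in F$ is totally positive. We may replace $u$ by $au\in\Hom_\Q(E,J)\otimes\Q$ for any $a\in K^\times$. This replaces $(\Lambda,\beta)$ by $(a^{-1}\Lambda,a\bar a\beta)$.

\begin{proposition}\label{proposition: lattice}
After such a replacement, $\beta$ is rational and $\Lambda$ is stable under $1\otimes\sigma$ for every $\sigma\in\Gal(K/\Q)$.
\end{proposition}

\begin{proof}
Choose a basis $v^+,v^-$ of $V$ on which complex conjugation acts by $1,-1$. Let $\lambda$ be a prime of $K$ above an odd prime $\ell$, with ramification index $e_\lambda$. The completion $\Lambda_\lambda$ is stable under complex conjugation, so
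$$
\Lambda_\lambda=\lambda^{a_\lambda}v^+\oplus\lambda^{b_\lambda}v^-
$$
for some integers $a_\lambda,b_\lambda$. Put $d_\lambda\coloneqq a_\lambda-b_\lambda$.

In the basis $v^\pm$, an element of $G_\Q$ acts by a matrix $(m_{ij})$ with entries in $\Q_\ell$. The stability of $\Lambda_\lambda$ says that all these matrices satisfy
$$
m_{11},m_{22}\in\Z_\ell\,,\qquad\ord_\ell(m_{12})\geq d_\lambda/e_\lambda\,,\qquad\ord_\ell(m_{21})\geq-d_\lambda/e_\lambda\,.
$$
The valuations on the left are integers or infinite. It follows that the $\Z_\ell$-lattice
\begin{equation}\label{equation: stable}
\ell^d\Z_\ell v^+\oplus\Z_\ell v^-\quad\text{is stable under $G_\Q$ for }d=\lfloor d_\lambda/e_\lambda\rfloor\text{ and for }d=\lceil d_\lambda/e_\lambda\rceil\,.
\end{equation}
If two distinct values of $d$ give stable lattices, then $E$ has a rational $\ell$-isogeny.

Take $\lambda=\p$. The form \eqref{equation: form} is unimodular on $\Lambda$ and the different of $K$ is $\p^3$, so
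$$
a_\p+b_\p+\ord_\p\bigl(\beta\,e(v^+,v^-)\bigr)=-3\,.
$$
Elements of $F^\times$ have even valuation at $\p$. Thus $d_\p$ is odd, whereas $e_\p=4$. By \eqref{equation: stable}, the curve $E$ has a rational $5$-isogeny.

For $\ell\geq7$ the curve $E$ therefore has no rational $\ell$-isogeny, and \eqref{equation: stable} shows that $d_\lambda$ is the same for all $\lambda\mid\ell$. The same conclusion is trivial for $\ell=3,5$, which have only one prime above them.

The prime $2$ is inert in $K$. We claim that $\Lambda\otimes\Z_2=T\otimes_\Z\cO$ for some $\Z_2$-lattice $T$ in $V\otimes\Q_2$. The Bruhat--Tits tree of $\GL_2(\Q_2)$ is a $G_\Q$-stable subtree of the tree of $\GL_2(K\otimes\Q_2)$, and the claim is that the vertex of $\Lambda$ lies on this subtree. Suppose not. Then $G_\Q$ fixes the nearest vertex $[T']$ of the subtree, as well as the edge that leads from $[T']$ toward $\Lambda$. So the image of $G_\Q$ in $\GL(T'/2T')$ fixes a point of $\PP^1(\F_{16})\setminus\PP^1(\F_2)$. An element of order $2$ in $\GL_2(\F_2)$ has only one fixed point, which is rational. The image thus has odd order. But $T'$ is the $2$-adic Tate module of a curve $E'$ isogenous to $E$ over $\Q$. This curve has square discriminant and a rational $5$-isogeny, contrary to Lemma~\ref{lemma: square}.

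Let $\mathfrak a\coloneqq\prod_{\lambda\nmid2}\lambda^{b_\lambda}$. We have shown that $\mathfrak a^{-1}\Lambda\otimes\Z_\ell$ is stable under $\Gal(K/\Q)$ for every $\ell$. As $K$ has class number $1$, we may assume that $\Lambda$ itself is stable.

The forms $\langle\,,\rangle_\beta$ and $\langle\,,\rangle_{\sigma_2(\beta)}$ are then both unimodular on $\Lambda$, so $\sigma_2(\beta)/\beta$ is a unit. Hence $\beta$ generates the ideal $(r)$ or $(r\sqrt5)$ of $F$, for some positive $r\in\Q$. The element $(1-\zeta)(1-\bar\zeta)$ is a totally positive generator of $(\sqrt5)$, and the totally positive units of $F$ are the powers of $\varphi^2$. So $\beta=ra\bar a$, where $a=\varphi^j(1-\zeta)^\delta$ with $j\in\Z$ and $\delta\in\{0,1\}$. Replacing $u$ by $a^{-1}u$ turns $(\Lambda,\beta)$ into $(\p^\delta\Lambda,r)$, which has both required properties.
\end{proof}

\begin{corollary}\label{corollary: real}
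If the Jacobian of a quintic cover $(C,\gamma)$ has an elliptic factor over $\Q$, then $Y(\R)=\emptyset$.
\end{corollary}

\begin{proof}
By Proposition~\ref{proposition: lattice}, the map $s=1\otimes\sigma_2$ preserves $\Lambda$, its Hodge structure, and the form \eqref{equation: form}. It is thus an automorphism of the principally polarized abelian variety $J_\C$, and $s\zeta s^{-1}=\zeta^2$. By the precise form of Torelli's theorem \cite[Thm.\ 12.1]{Mil86}, one of $\pm s$ is induced by an automorphism $\tau$ of $C_\C$. Automorphisms of $C_\C$ act faithfully on $J_\C$, so $\tau\gamma\tau^{-1}=\gamma^2$.

Label a fixed point of $\gamma$ by $c\in(\Z/5\Z)^\times$ if $\gamma$ acts on its tangent line by $\zeta^c$. Since $\gamma$ is defined over $\Q$, an element of $G_\Q$ that restricts to $\sigma_a$ multiplies labels by $a$. So each label occurs exactly once. Let $z_c\in Y(\C)$ be the image of the point with label $c$.

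The automorphism $\tau$ divides labels by $2$. It therefore induces an automorphism of $Y_\C$ of order $4$ that permutes the $z_c$ cyclically. In a suitable coordinate this automorphism is multiplication by $i$, and $\{z_1,z_4\}=\{\pm1\}$, $\{z_2,z_3\}=\{\pm i\}$. Hence
\begin{equation}\label{equation: cross}
\frac{(z_1-z_2)(z_4-z_3)}{(z_1-z_3)(z_4-z_2)}=-1\,.
\end{equation}
If $Y(\R)\neq\emptyset$, we can compute this cross-ratio in a real coordinate on $Y_\R\simeq\PP^1_\R$. There $z_4=\bar z_1$ and $z_3=\bar z_2$. The left side of \eqref{equation: cross} is then $|z_1-z_2|^2/|z_1-\bar z_2|^2>0$, a contradiction.
\end{proof}

\begin{remark}
The hypothesis of Corollary~\ref{corollary: real} can be satisfied. Bring's curve $\sum x_i=\sum x_i^2=\sum x_i^3=0$ in $\PP^4$, with $\gamma$ a $5$-cycle, is a quintic cover, and its quotient by a transposition has genus $1$.
\end{remark}

\begin{corollary}\label{corollary: field}
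For every $\alpha\in K\setminus F$ we have $K_{f_\alpha}=\Q(\sqrt5)$.
\end{corollary}

\begin{proof}
Otherwise $K_{f_\alpha}=\Q$. By (A), the Jacobian of the twist of $C_\alpha$ by $\eta_\alpha$ is then isogenous over $\Q$ to a power of an elliptic curve. This twist is a quintic cover of $\PP^1$, which contradicts Corollary~\ref{corollary: real}.
\end{proof}

\subsection{Varying the cover}\label{section: proof}

We distinguish the forms $f_\alpha$ by their local behavior.

\begin{lemma}\label{lemma: toric}
Let $q\neq5$ be a prime, and let $\alpha=\varphi+q\zeta$. The inertia group at $q$ has infinite image in the $5$-adic representation of $f_\alpha$.
\end{lemma}

\begin{proof}
Fix a prime $\lambda\mid q$ of $K$. The differences $\alpha_1-\alpha_4$ and $\alpha_2-\alpha_3$ have valuation $1$ at $\lambda$, while $\alpha_1-\alpha_2\equiv\sqrt5$ is a unit. The stable model of $\PP^1$ with these four marked points thus has two components in its special fiber. One carries $\alpha_1,\alpha_4$ and the other carries $\alpha_2,\alpha_3$.

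Since $q\neq5$, after a finite extension the cover $C_\alpha$ extends to a tame admissible cover of this model. In \eqref{equation: h} the exponents of each pair add up to $5$, so the cover is unramified over the node. Over each component it is cyclic of degree $5$ with two branch points, and hence rational. The stable reduction of $C_\alpha$ therefore consists of two rational curves meeting in five points. So $\Jac(C_\alpha)$ has potentially toric reduction at $q$, and inertia has infinite image on its $5$-adic Tate module. Twisting by $\eta_\alpha$ does not change this.
\end{proof}

We now have all the ingredients of the theorem stated in \S\ref{section: introduction}.

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Part (iii) is Corollary~\ref{corollary: real}. By Proposition~\ref{proposition: count} and Corollary~\ref{corollary: field}, every $f_\alpha$ without complex multiplication belongs to $\mathcal N$.

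For a newform $f$, let $S(f)$ be the set of primes $q\neq5$ at which inertia has infinite image in the $5$-adic representations of $f$. This set is finite and is unchanged by twisting. It is empty when $f$ has complex multiplication. By Lemma~\ref{lemma: toric}, every prime $q\neq5$ lies in $S(f_\alpha)$ for some $\alpha$. These forms lie in $\mathcal N$ and cannot fall into finitely many twist classes, which proves (i).

For (ii), take $\alpha=\zeta$. The polynomial $h$ is monic, and its four roots and their differences are units in $\cO[1/5]$. The tame cover $y^5=h(x)$ therefore has a smooth model over $\cO[1/5]$. Since $K/\Q$ is unramified outside $5$, the curve $C_\zeta$ has good reduction outside $5$. The same is then true of its twist by $\eta_\zeta$, and the level of $f_\zeta$ is a power of $5$ by \cite{Car86}. No imaginary quadratic field is unramified outside $5$, so $f_\zeta$ does not have complex multiplication.
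\end{proof}

\subsection{An example}\label{section: example}

For $\alpha=\zeta$ we have $M=5$ and
$$
\Phi(a,b)=a^4+a^3b+a^2b^2+ab^3+b^4\,.
$$
Proposition~\ref{proposition: vanishing} applies to individual fibers. Each squarefree value $n>5$ of $\Phi$ thus gives a character $\psi_n$ of order $5$ with $L(f_\zeta,\psi_n,1)=0$, whose conductor agrees with $n$ away from $5$. Some of these zeros are listed in Table~\ref{table: zeros}. They follow from the proposition, and no numerical evaluation of $L$-functions is involved.

\begin{table}[htb]
\caption{Some vanishing quintic twists of $f_\zeta$. The integer $m$ is the part of the conductor of $\psi_n$ prime to $5$.}\label{table: zeros}
\begin{tabular}{lrrrrrrrr}\toprule
$t=a/b$ & $-2$ & $2$ & $-4$ & $-3$ & $-4/3$ & $3/2$ & $4$ & $-5/3$\\\midrule
$n=\Phi(a,b)$ & $11$ & $31$ & $205$ & $61$ & $181$ & $211$ & $341$ & $421$\\
$m$ & $11$ & $31$ & $41$ & $61$ & $181$ & $211$ & $341$ & $421$\\\bottomrule
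\end{tabular}
\end{table}

\end{document}
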